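\documentclass{amsproc}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
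\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Elliptic boundary KZB operators]{Elliptic boundary KZB operators and completely integrable Calogero-Moser spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct boundary KZB operators with full elliptic dependence for every complex semisimple symmetric pair, and more generally for four involutions attached to the half-periods of an elliptic curve. Together with an explicit heat operator they form a flat connection at every level. The underlying Hamiltonians lie in a commutative algebra of differential operators, which we show to be a polynomial algebra with the number of generators required for complete integrability.

The Hamiltonians of all orders of the quantum Calogero-Moser spin chains of Reshetikhin and Stokman are limits of these operators. As a consequence we prove their conjecture on commutativity for boundary modules that do not integrate to the group.
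\end{abstract}
\maketitle

\section{Introduction}
This paper lifts the asymptotic boundary Knizhnik-Zamolodchikov-Bernard (KZB) operators and the quantum Calogero-Moser spin chains of Reshetikhin and Stokman \cite{RS} to an elliptic curve.

\subsection{} The KZB connection \cite{B,FW} consists of one first-order operator for each marked point on an elliptic curve, and a heat operator for the modulus $\tau$. Its analogue with two reflecting boundaries has mainly been studied in the limit where $\tau$ and the distances between the points become infinite. The limit operators were constructed in \cite{SR} for split real semisimple groups $G$, and in \cite{RS} for general $G$.

The main construction of \cite{RS} attaches a differential operator $D_{y,j}$ with trigonometric coefficients to each central element $y\in U(\g)$ and each $0\le j\le n$. These operators commute on functions with values in $(V_\ell\otimes U_1\otimes\cdots\otimes U_n\otimes V_r^*)^M$, see \cite[Thm. 4.16 and Cor. 4.19]{RS}. Here the $U_i$ are finite-dimensional representations of $G$, and $V_\ell,V_r$ of a maximal compact subgroup $K$, while $M$ is the centraliser in $K$ of a Cartan subspace. The Casimir element gives a Schr\"odinger operator and $n$ asymptotic boundary KZB operators. Commutativity for $\fk$-modules and $\fm$-invariants is conjectured in \cite[Rem. 4.20]{RS}, and the extension to affine symmetric pairs is left open there.

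Less is known before the limit. Kolb \cite{Ko} computed the heat operator for $\mathfrak{sl}_2$, with one-dimensional boundary modules and no marked points. Stokman \cite{St} indicated that for the Chevalley involution the local factors should be folded and contracted versions of Felder's elliptic $r$-matrix. He deferred the equations to a later paper with Reshetikhin, which to our knowledge has not appeared. Projectively flat connections on twisted conformal blocks at positive integral level exist in great generality, see \cite{HK}. Lax pairs for related classical spin models of type $\mathrm{BC}$ are given in \cite{DZ}.

\subsection{} Let $\g$ be a complex semisimple Lie algebra with involutions $\theta_0,\dots,\theta_3$ that preserve a common compact form and satisfy $\theta_1\theta_0=\theta_3\theta_2$. Taking them all equal gives an arbitrary symmetric pair. Taking $\theta_0=\theta_1$ and $\theta_2=\theta_3$ allows different symmetry algebras at the two boundaries. We place a $\g$-module at each of $n$ points $z_i$ on $\C/(\Z+\tau\Z)$, and a module over $\fk_k=\g^{\theta_k}$ at the $k$th half-period. Thus the spins form a module over $\fs=\g^{\oplus n}\oplus\fk_0\oplus\cdots\oplus\fk_3$. The particles move in a Cartan subspace $\fa$, and the wave functions are invariant under the centraliser $\fm$ of $\fa$ in $\bigcap_k\fk_k$. We prove the following results.

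\begin{enumerate}
\item There are explicit operators $H_1,\dots,H_n$ and $H$, of orders one and two on $\fa$, such that
\[
\hbar\,\partial_{z_i}+H_i\quad(1\le i\le n),\qquad 4\pi\ii\hbar\,\partial_\tau-H
\]
pairwise commute on $\fm$-invariants, for every $\hbar\in\C$ and every $\fs$-module (Theorem \ref{flat}).
\item The operators $H$ and $H_i$ belong to a commutative algebra of differential operators (Theorem \ref{commute}). With coefficients in $U(\fs)$, it is a polynomial algebra in
\begin{equation}\label{N}
N=\dim\fa+\tfrac12(\dim\fs+\rk\fs)-\dim\fm
\end{equation}
generators with independent principal symbols. No commuting family has more independent symbols (Theorem \ref{integrable}).
\item Every operator $D_{y,j}$ of \cite{RS} is a limit of elements of this algebra (Theorem \ref{limit}). This proves the conjectures in \cite[Rem. 4.20 and Rem. 6.16]{RS}.
\end{enumerate}
We do not construct solutions of the equations, and we do not deform the noncommutative algebra of quantum integrals of \cite{RS}.

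\subsection{} We replace radial component maps by the centre of the affine Lie algebra at the critical level. This way of producing commuting Hamiltonians is due to Beilinson and Drinfeld \cite{BD} and to Feigin, Frenkel and Reshetikhin \cite{FFR}. See \cite{ER} for elliptic curves and \cite{VY} for cyclic quotients of the projective line. Our version includes the dynamical variables in a Lie algebroid, so that the half-periods carry only evaluation modules. The count of Hamiltonians adapts the classical arguments for Hitchin systems \cite{Hi,Ma}; see \cite{BKV,KZ} for parahoric versions. The limit uses a form of Zhu's map \cite{FZ}.

Section 2 introduces the elliptic $r$-matrix. Section 3 constructs the commuting Hamiltonians. In Section 4 we compute the quadratic ones and prove flatness. Section 5 treats complete integrability and Section 6 the asymptotic limit. In Section 7 we recover Kolb's operator.\\

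\noindent{\bf Conventions:} We write $\ii=\sqrt{-1}$. The Killing form of $\g$ is $(\cdot,\cdot)$, and $\{b_s\}$, $\{b_s'\}$ denote dual bases with respect to it.

\section{Involutions and elliptic $r$-matrices}
\subsection{Structure theory}
Fix $\theta=\theta_0,\theta_1,\theta_2,\theta_3$ as in the introduction; the identity counts as an involution. The automorphisms $\alpha=\theta_1\theta$ and $\beta=\theta_2\theta$ commute, and conjugation by $\theta$ inverts them. We have $\theta_k=\gamma_k\theta$ with $(\gamma_0,\dots,\gamma_3)=(1,\alpha,\beta,\alpha\beta)$.

Choose a maximal abelian subspace of the joint $(-1)$-eigenspace of the $\theta_k$ in the compact form. Let $\fa$ be its complexification, with orthonormal basis $\{x_j\}$. For $\chi=(\lambda,\mu,\nu)\in\fa^*\times(\mathbb R/\Z)^2$ let $\g_\chi$ be the subspace on which $\fa$ acts with weight $\lambda$, and $\alpha,\beta$ act as $e^{2\pi\ii\mu},e^{2\pi\ii\nu}$. Put $m_\chi=\dim\g_\chi$ and $\Sigma=\{\chi\ne0\mid m_\chi>0\}$. Then
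\[
\g=\g_0\oplus\bigoplus_{\chi\in\Sigma}\g_\chi,\qquad \g_0=\fm\oplus\fa,\qquad\theta\g_\chi=\g_{-\chi}.
\]
We write $x_\fm$ and $x_\fa$ for the components of $x\in\g$ in $\fm$ and $\fa$.

Let $\varpi_\chi\in\g_\chi\otimes\g_{-\chi}$ be the tensor dual to the Killing form, and $\varpi=\sum_\chi\varpi_\chi$. The Lie bracket maps $\varpi_\chi$ to an element of $\g_0$ on which $\theta$ acts as $-1$. Pairing with $\fa$ shows that this element is $m_\chi t_\lambda$, where $t_\lambda\in\fa$ is dual to $\lambda$. Let $\Omega$ and $\Omega_\fm$ be the Casimir elements of $\g$ and $\fm$ for the form $(\cdot,\cdot)$.

\subsection{Elliptic functions}
Let $\im\tau>0$ and $\Lambda=\Z+\tau\Z$. Let $\vartheta$ be the odd Jacobi theta function and $\wp$ the Weierstrass function. It is convenient to use arguments $\zeta=(z,\epsilon)\in\C\times\mathbb R$, with $z$ identified with $(z,0)$. Primes on functions of $\zeta$ denote $\partial_z$. The Kronecker function is
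\[
\phi(\zeta,w)=e^{2\pi\ii\epsilon w}\frac{\vartheta'(0)\vartheta(z+w)}{\vartheta(z)\vartheta(w)}=\frac1w+\rho(\zeta)+\psi(\zeta)w+O(w^2),
\]
where $\rho(\zeta)=\vartheta'(z)/\vartheta(z)+2\pi\ii\epsilon$ and $\psi(\zeta)=\frac12(\rho(\zeta)^2-\wp(z))$. The sum $\rho'+\wp$ is constant in $z$. The function $\phi$ is invariant under translation of $\zeta$ by $(1,0)$ and by $(\tau,1)$, and it is odd in $(\zeta,w)$. We use the identities
\begin{gather}
\phi(\zeta_1,w)\phi(\zeta_2,w)=\bigl(\rho(\zeta_1)+\rho(\zeta_2)-\partial_w\bigr)\phi(\zeta_1+\zeta_2,w),\label{Fay}\\
2\pi\ii(\partial_\tau+\epsilon\partial_z)\phi=\partial_z\partial_w\phi.\label{heat0}
\end{gather}
They are classical for $\epsilon=0$, and the general case follows by substitution. The constant term in $w$ of \eqref{Fay} is
\begin{equation}\label{FS}
\rho(\zeta_1)\rho(\zeta_2)+\psi(\zeta_1)+\psi(\zeta_2)=\bigl(\rho(\zeta_1)+\rho(\zeta_2)\bigr)\rho(\zeta_1+\zeta_2)-\psi(\zeta_1+\zeta_2).
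\end{equation}
Equivalently, $(\sum_k\rho(\zeta_k))^2=\sum_k\wp(z_k)$ whenever $\zeta_1+\zeta_2+\zeta_3=0$.

For $h\in\fa$ and $\chi\in\Sigma$ put $w_\chi=\mu\tau-\nu-\lambda(h)$. The set $\fa_{\rm reg}$ where $w_\chi\notin\Lambda$ for all $\chi\in\Sigma$ is connected, open and dense. Define
\[
\sigma_\chi(\zeta)=e^{2\pi\ii(\mu(z-\epsilon\tau)+\nu\epsilon)}\phi(\zeta,w_\chi),\qquad
\dot\sigma_\chi(\zeta)=e^{2\pi\ii(\mu(z-\epsilon\tau)+\nu\epsilon)}(\partial_w\phi)(\zeta,w_\chi).
\]
These do not depend on the representatives of $\mu$ and $\nu$. Put $\sigma_0=\rho$ and $\dot\sigma_0=\psi$. Let $\sigma(\zeta)\in\operatorname{End}(\g)$ act on $\g_\chi$ as $\sigma_\chi(\zeta)$. Then
\begin{equation}\label{sigma}
\begin{gathered}
\sigma(\zeta+(1,0))=\alpha\sigma(\zeta),\qquad\sigma(\zeta+(\tau,1))=\beta\sigma(\zeta),\qquad\sigma_{-\chi}(-\zeta)=-\sigma_\chi(\zeta),\\
\sigma(z,\epsilon)x=e^{-2\pi\ii\epsilon\ad h}\sigma(z)x+2\pi\ii\epsilon(x_\fm+x_\fa).
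\end{gathered}
\end{equation}
The first line also holds for $\dot\sigma$, without the minus sign in front of the last term.

\begin{defi}
The elliptic $r$-matrix and its companion are
\[
r(\zeta)=\sum_{\chi\in\Sigma\cup\{0\}}\sigma_\chi(\zeta)\varpi_\chi,\qquad\dot r(\zeta)=\sum_{\chi\in\Sigma\cup\{0\}}\dot\sigma_\chi(\zeta)\varpi_\chi.
\]
\end{defi}
By \eqref{sigma} we have $(\theta\otimes\theta)r(\zeta)=r_{21}(\zeta)=-r(-\zeta)$. In particular $(\theta\otimes1)r(\zeta)$ is a symmetric tensor. The operator $\partial_\tau+\epsilon\partial_z$ annihilates the exponential factor in $\sigma_\chi$ and maps $w_\chi$ to $\mu$. Hence \eqref{heat0} and its constant term in $w$ give
\begin{equation}\label{heat}
2\pi\ii(\partial_\tau+\epsilon\partial_z)r=\dot r'.
\end{equation}

\subsection{Differential operators}
Put $(\omega_0,\dots,\omega_3)=(0,\frac12,\frac\tau2,\frac{1+\tau}2)$ and $\epsilon_k=\partial_\tau\omega_k$. Fix $n\ge0$ and points $z_1,\dots,z_n$ such that the $\pm z_i$ and the $\omega_k$ are distinct modulo $\Lambda$. Let
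\[
I=\{1,\dots,n,\bar1,\dots,\bar n,\omega_0,\dots,\omega_3\},
\]
with the involution $p\mapsto\bar p$ that exchanges $i$ and $\bar i$ and fixes the $\omega_k$. Put $\zeta_i=(z_i,0)$, $\zeta_{\bar i}=(-z_i,0)$ and $\zeta_{\omega_k}=(\omega_k,\epsilon_k)$. The first coordinate of $\zeta_p$ is denoted by $z_p$.

Let $\iota_i$ and $\iota_{\omega_k}$ be the inclusions of the summands of $\fs$. We embed $\fm$ diagonally in $\fs$. For $x\in\g$ put
\[
x^{(i)}=\iota_i(x),\qquad x^{(\bar i)}=\iota_i(\theta x),\qquad x^{(\omega_k)}=\iota_{\omega_k}(x+\theta_kx).
\]
Note that
\begin{equation}\label{moment}
\sum_{p\in I}x^{(p)}=2x_\fm\in\fm\subset\fs\qquad(x\in\g_0).
\end{equation}
For tensors we write $(x\otimes y)^{(p,q)}=x^{(p)}y^{(q)}\in U(\fs)$, and $r_{pq}=r(\zeta_p-\zeta_q)^{(p,q)}$ for $p\neq q$. We define $r'_{pq}$, $\dot r_{pq}$ and $\dot r'_{pq}$ in the same way. Since $\dot r$ is regular at $\zeta=0$, the element $\dot r_{pp}$ is also defined.

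\begin{lem}\label{symm}
For $p\ne q$ we have $r_{\bar p\bar q}=r_{qp}=-r_{pq}$ and $\dot r'_{\bar p\bar q}=\dot r'_{qp}=-\dot r'_{pq}$. The same relations without the sign hold for $\dot r$ and $r'$.
\end{lem}
\begin{proof}
Put $\gamma_{\omega_k}=\gamma_k$, and $\gamma_p=1$ for the other $p$. Then $x^{(\bar p)}=(\theta\gamma_p^{-1}x)^{(p)}$. By \eqref{sigma} we have $r(\zeta_{\bar p}-\zeta_{\bar q})=(\gamma_p\otimes\gamma_q)r(\zeta_q-\zeta_p)$. Hence $r_{\bar p\bar q}=-r_{pq}$. This includes $r_{qp}=-r_{pq}$ for $q=\bar p$. For other $q$ the two legs commute, and we use $r_{21}(-\zeta)=-r(\zeta)$. The remaining cases differ only in parity.
\end{proof}

Let $\cO$ be the algebra of holomorphic functions on $\fa_{\rm reg}$, and let $\D$ be the algebra of differential operators with coefficients in $\cO\otimes U(\fs)$. We write $\partial_\xi$ for the vector field given by $\xi\in\cO\otimes\fa$. Put
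\[
\D_\fm=(\D/\D\fm)^\fm.
\]
This algebra acts on $\cO\otimes V^\fm$ for every $\fs$-module $V$. It also acts on $\D/\D\fm$ by right multiplication.

\section{The quantum Hamiltonians}
\subsection{A Lie algebroid}
Let $\mathbf u$ be a set of one or two points of $\C$, such that the points $\pm u$ ($u\in\mathbf u$) and $z_p$ ($p\in I$) are distinct modulo $\Lambda$. Write $\beta_h=\beta e^{2\pi\ii\ad h}$.

\begin{defi}
The space $\fL(\mathbf u)$ consists of the expressions $F=\partial_\xi+f$, where $\xi\in\cO\otimes\fa$ and $f$ is a $\g$-valued meromorphic function of $(z,h)\in\C\times\fa_{\rm reg}$, with poles only at $z\in\pm\mathbf u+\Lambda$, such that
\begin{equation}\label{quasi}
f(z+1)=\alpha f(z),\qquad f(z+\tau)=\beta_hf(z)-2\pi\ii\xi,\qquad f(-z)=\theta f(z).
\end{equation}
\end{defi}
Conjugation by $e^{c\ad h}$ maps $\partial_\xi+f$ to $\partial_\xi+e^{c\ad h}f-c\xi$. So \eqref{quasi} says that the values of $F$ at $z+1$, $z+\tau$ and $-z$ are conjugate to its value at $z$ by $\alpha$, $\beta_h$ and $\theta$. Hence $\fL(\mathbf u)$ is closed under commutators. By an $\fL(\mathbf u)$-module we mean an $\cO$-module with an action of this Lie algebra such that $(cF)v=c(Fv)$ and $F(cv)=cFv+(\partial_\xi c)v$ for $c\in\cO$. Morphisms are $\cO$-linear.

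For $x\in\g$, $u\in\mathbf u$ and $m\geq1$ put
\[
F^u_x=2\partial_{x_\fa}+\sigma(z-u)x-\sigma(z+u)\theta x,\qquad F^u_{x,m}=\frac1{(m-1)!}\,\partial_u^{m-1}F_x^u.
\]
By \eqref{sigma} these lie in $\fL(\mathbf u)$, and the polar part of $F^u_{x,m}$ at $u$ is $x(z-u)^{-m}$.

\begin{lem}\label{basis}
The elements $F^u_{b_s,m}$, together with a basis of the constant functions $\fm$, form an $\cO$-basis of $\fL(\mathbf u)$.
\end{lem}
\begin{proof}
After subtracting polar parts we may assume that $f$ is entire. For $\chi\in\Sigma$ its $\g_\chi$-component is a section of a nontrivial line bundle of degree zero, so it vanishes. The derivative of the $\g_0$-component is elliptic, hence constant. As $f$ has period $1$, it is constant in $z$. Now \eqref{quasi} gives $\xi=0$ and $f\in\cO\otimes\fm$.
\end{proof}

By \eqref{quasi} we have $f(\omega_k)=\gamma_ke^{4\pi\ii\epsilon_k\ad h}\theta f(\omega_k)-4\pi\ii\epsilon_k\xi$. Hence the argument of $\iota_{\omega_k}$ in
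\begin{equation}\label{ev}
\ev(F)=\partial_\xi+\sum_{i=1}^n\iota_i\bigl(f(z_i)\bigr)+\sum_{k=0}^3\iota_{\omega_k}\bigl(e^{-2\pi\ii\epsilon_k\ad h}f(\omega_k)+2\pi\ii\epsilon_k\xi\bigr)
\end{equation}
is fixed by $\theta_k$. At each site, $F$ is evaluated and then conjugated. Thus $\ev:\fL(\mathbf u)\to\D$ is an $\cO$-linear Lie algebra homomorphism, and $\D/\D\fm$ is an $\fL(\mathbf u)$-module. For $F=F_x^u$, the argument of $\iota_{\omega_k}$ equals
\[
\sigma(\zeta_{\omega_k}-u)x+\theta\sigma(-\zeta_{\omega_k}-u)x=(1+\theta_k)\sigma(\zeta_{\omega_k}-u)x
\]
by \eqref{sigma}. Therefore
\begin{equation}\label{current}
\ev(F_x^u)=2\partial_{x_\fa}+\sum_{p\in I}\bigl(\sigma(\zeta_p-u)x\bigr)^{(p)}.
\end{equation}

\subsection{The centre at the critical level}
Let $\V$ be the vacuum module of the affine Lie algebra at the critical level. It is generated by a vector $\vac$ annihilated by $\g[[t]]$, and the modes $x_m=xt^m$ satisfy
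\[
[x_m,y_l]=[x,y]_{m+l}-\tfrac m2\delta_{m+l,0}(x,y).
\]
We grade $\V$ by $\deg x_{-m}=m$. The translation operator $T$ is defined by $T\vac=0$ and $[T,x_m]=-mx_{m-1}$. The space $\fz=\V^{\g[[t]]}$ is the commutative algebra of module endomorphisms of $\V$, with an endomorphism $s$ identified with $s\vac$. It contains
\[
s_2=\tfrac12\sum_s(b_s)_{-1}(b_s')_{-1}\vac.
\]

We use the Feigin-Frenkel theorem \cite{FF,Fr} in the following form. For homogeneous $P\in S(\g)^\g$ of degree $d$ there is an element $s_P\in\fz$ of degree $d$ which, up to terms with fewer than $d$ factors, is obtained from $P$ by replacing each $x$ by $x_{-1}$. If $P$ runs through a set of basic invariants, then for any such choice the elements $T^ks_P$ ($k\ge0$) generate $\fz$.

Let $\V^{\mathbf u}$ be the tensor product of one copy of $\V$ for each $u\in\mathbf u$. We let $F=\partial_\xi+f$ act on $\cO\otimes\V^{\mathbf u}$ as $\partial_\xi$ plus the sum of the Laurent expansions $f(u+t)$ in the respective factors.

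\begin{prop}\label{free}
This makes $\cO\otimes\V^{\mathbf u}$ an $\fL(\mathbf u)$-module. For every $\fL(\mathbf u)$-module $W$ and every $w\in W^\fm$ there is a unique morphism $\cO\otimes\V^{\mathbf u}\to W$ that maps the vacuum to $w$.
\end{prop}
\begin{proof}
For the first statement we must show that the central term vanishes. Take elements $\partial_\xi+f$ and $\partial_\eta+g$, and put $\varphi=(\partial_zf,g)$. This function is odd, has period $1$, and satisfies
\[
\varphi(z+\tau)-\varphi(z)=-2\pi\ii\,\partial_z(f,\eta).
\]
So its residues at all points of $\pm u+\Lambda$ are equal. Since $(f,\eta)$ has period $1$, the integral of $\varphi$ around a period parallelogram is zero. Hence $\sum_{u\in\mathbf u}\operatorname{Res}_u\varphi=0$, as required.

Let $\mathcal U$ be the algebra generated by $\cO$ and $\fL(\mathbf u)$ subject to the module relations. By Lemma \ref{basis} and the usual reordering, $\mathcal U/\mathcal U\fm$ is spanned over $\cO$ by ordered monomials in the $F^u_{b_s,m}$. The operator $F^u_{x,m}$ acts as $x_{-m}$ in the factor $u$, plus an operator that does not increase the number of factors. So these monomials map the vacuum to a family that is unitriangular with respect to the Poincar\'e-Birkhoff-Witt (PBW) basis. It follows that $\mathcal U/\mathcal U\fm\simeq\cO\otimes\V^{\mathbf u}$, which is the second statement.
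\end{proof}

\begin{defi}
For $\mathbf u=\{u\}$ we write $v\mapsto D_v(u)$ for the morphism $\cO\otimes\V\to\D/\D\fm$ that maps $\vac$ to $1$.
\end{defi}
Let $xt^{-m}+\sum_{l\ge0}(A_{m,l}x)t^l$ be the expansion at $z=u+t$ of the function part of $F^u_{x,m}$. For $v\in\V$ we have
\begin{equation}\label{rec}
D_{x_{-m}v}(u)=\ev(F^u_{x,m})D_v(u)-\sum_{l\ge0}D_{(A_{m,l}x)_lv}(u).
\end{equation}
The sum is finite, and this recursion computes $D_v(u)$ by induction on the degree. If $s\in\fz$, then $\fm s=0$ and so $D_s(u)\in\D_\fm$.

\begin{thm}\label{commute}
The map $s\mapsto D_s(u)$ is an algebra homomorphism $\fz\to\D_\fm$, and
\[
[D_s(u),D_{s'}(u')]=0
\]
for all $s,s'\in\fz$ and all $u,u'\notin\bigcup_p(z_p+\Lambda)$.
\end{thm}
\begin{proof}
The maps $v\mapsto D_{sv}(u)$ and $v\mapsto D_v(u)D_s(u)$ are morphisms that agree on $\vac$. They are equal by Proposition \ref{free}, which proves the first statement.

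For the second, we may assume by continuity that $u'\notin\pm u+\Lambda$. Let $\Psi:\cO\otimes\V\otimes\V\to\D/\D\fm$ be the $\fL(\{u,u'\})$-morphism that maps the vacuum to $1$. Elements of $\fL(\{u\})$ are regular at $u'$, so $\Psi(v\otimes\vac)=D_v(u)$. Likewise $\Psi(\vac\otimes v)=D_v(u')$. Uniqueness gives
\[
\Psi(sv\otimes v')=\Psi(v\otimes v')D_s(u),\qquad\Psi(v\otimes s'v')=\Psi(v\otimes v')D_{s'}(u').
\]
Thus $\Psi(s\otimes s')$ equals both $D_{s'}(u')D_s(u)$ and $D_s(u)D_{s'}(u')$.
\end{proof}

\begin{defi}
The algebra of quantum Hamiltonians of the elliptic Calogero-Moser spin chain is the commutative subalgebra $\mathcal A\subset\D_\fm$ generated by all $D_s(u)$, $s\in\fz$.
\end{defi}

\begin{lem}\label{spectral}
Let $v\in\V$ have degree $d$.
\begin{enumerate}
\item $D_v(u)$ is meromorphic in $u$, with poles of order at most $d$ at the points of $z_p+\Lambda$ \textup{(}$p\in I$\textup{)} and no other poles.
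\item $D_{\alpha v}(u+1)=D_{\beta_hv}(u+\tau)=(-1)^dD_{\theta v}(-u)=D_v(u)$.
\item $D_{Tv}(u)=\partial_uD_v(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{current}, $\ev(F^u_{x,m})$ has poles of order at most $m$. The coefficient $A_{m,l}$ depends on $u$ only through a multiple of $\sigma^{(m+l-1)}(2u)$, so it has poles of order at most $m+l$, at the half-periods. Since the mode $l$ lowers the degree by $l$, the claim follows from \eqref{rec}.

(2) The algebroid $\fL(\{u\})$ depends only on $\pm u+\Lambda$. By \eqref{quasi}, the operators $\alpha$, $\beta_h$ and $(-1)^{\deg}\theta$ on $\cO\otimes\V$ intertwine its action through expansion at $u$ with its action through expansion at $u+1$, $u+\tau$ and $-u$. They fix $\vac$, so uniqueness applies.

(3) We show that $\partial_u\bigl(D_{v(u)}(u)\bigr)=D_{(\partial_u+T)v(u)}(u)$ for holomorphic families $v(u)$ of bounded degree in $\cO\otimes\V$. This holds for $\vac$ and is preserved under multiplication by functions. As $[T,f(t)]=-\partial_tf(t)$, the commutator of $\partial_u+T$ with the action of $F^u_{x,m}$ is the action of $\partial_uF^u_{x,m}$. So the identity is also preserved by $F^u_{x,m}$. These operations generate all families.
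\end{proof}

\section{The boundary KZB operators}
\subsection{The quadratic Hamiltonians}
For $\chi=(\lambda,\mu,\nu)\in\Sigma$ put
\[
k_\chi=\tfrac14\bigl(m_\chi(\lambda,\lambda)-\tr_{\g_\chi}\Omega_\fm\bigr).
\]
\begin{defi}
The Schr\"odinger operator $H$ and the first-order Hamiltonians $H_p$ \textup{(}$p\in I$\textup{)} are
\[
H=2\sum_j\partial_{x_j}^2+\frac12\sum_{p,q\in I}\dot r_{pq}+\sum_{\chi\in\Sigma}k_\chi\wp(w_\chi),\qquad
H_p=2\sum_jx_j^{(p)}\partial_{x_j}-\sum_{q\ne p}r_{pq}.
\]
\end{defi}
These operators commute with $\fm$. By Lemma \ref{symm} we have $H_{\bar p}=-H_p$, so $H_{\omega_k}=0$. In $H_i$, the terms $r_{il}+r_{i\bar l}$ are folded $r$-matrices, $r_{i\bar i}$ is a contracted $r$-matrix, and the $r_{i\omega_k}$ couple site $i$ to the boundary spins.

Put $\rho_\chi=\rho(w_\chi,\mu)$ for $\chi\in\Sigma$ and $\rho_0=0$, so that $\rho_{-\chi}=-\rho_\chi$. Define
\[
Y=\sum_{\chi\in\Sigma}m_\chi\rho_\chi t_\lambda\in\cO\otimes\fa.
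\]
Locally $Y$ is a gradient. So there is an automorphism $D\mapsto\widetilde D$ of $\D$ that fixes $\cO\otimes U(\fs)$ and maps $\partial_\xi$ to $\partial_\xi+\frac14(Y,\xi)$. It descends to $\D_\fm$.

\begin{thm}\label{quadratic}
There is a scalar $c(u,\tau)$ such that in $\D_\fm$,
\begin{equation}\label{generating}
\widetilde D_{s_2}(u)=H+\sum_{i=1}^n\bigl(\rho(z_i-u)+\rho(z_i+u)\bigr)H_i-\frac12\sum_{p\in I}\rho'(z_p-u)\varpi^{(p,p)}+c(u,\tau).
\end{equation}
In particular $H,H_1,\dots,H_n$ lie in $\widetilde{\mathcal A}$ and pairwise commute in $\D_\fm$.
\end{thm}

We first compute the scalar potential.
\begin{lem}\label{potential}
We have
\[
\tfrac12\operatorname{div}Y-\tfrac18(Y,Y)+\tfrac18\sum_{\chi\in\Sigma}m_\chi\bigl(\rho_\chi^2-\wp(w_\chi)\bigr)=\sum_{\chi\in\Sigma}k_\chi\wp(w_\chi)+c_0(\tau),
\]
where $c_0(\tau)$ is a constant multiple of $\rho'+\wp$.
\end{lem}
\begin{proof}
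Put $J(\chi_1,\chi_2)=\sum([a,b],[a',b'])$, where $a$ and $b$ run through bases of $\g_{\chi_1}$ and $\g_{\chi_2}$, and $a',b'$ are the dual vectors. Let $\chi_3=-\chi_1-\chi_2$. Inserting dual bases $e,e'$ for $\g_{\chi_3}$ gives $J=\sum([a,b],e)([a',b'],e')$, so $J$ is symmetric in $\chi_1,\chi_2,\chi_3$. Moreover
\begin{gather*}
\sum_{\chi_2}J(\chi,\chi_2)=-m_\chi,\qquad J(\chi,0)=-m_\chi(\lambda,\lambda)-\tr_{\g_\chi}\Omega_\fm,\\
J(\chi_1,\chi_2)-J(-\chi_1,\chi_2)=\sum([a,a'],[b,b'])=m_{\chi_1}m_{\chi_2}(\lambda_1,\lambda_2).
\end{gather*}
The first identity is the definition of the Killing form, the second follows from invariance, and the third from the Jacobi identity. Summing over triples with sum zero, we get
\[
\sum_\chi m_\chi\rho_\chi^2-(Y,Y)=-\sum J\cdot\bigl(\rho_{\chi_1}^2+2\rho_{\chi_1}\rho_{\chi_2}\bigr)=-\tfrac13\sum J\cdot(\rho_{\chi_1}+\rho_{\chi_2}+\rho_{\chi_3})^2.
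\]
The last square vanishes if some $\chi_k$ is zero. Otherwise it equals $\sum_k\wp(w_{\chi_k})$ by \eqref{FS}. The expression therefore equals
\[
-\sum_{\chi\in\Sigma}\wp(w_\chi)\sum_{\chi_2\ne0,-\chi}J(\chi,\chi_2)=\sum_{\chi\in\Sigma}\bigl(m_\chi+2J(\chi,0)\bigr)\wp(w_\chi).
\]
Combine this with $\operatorname{div}Y=-\sum_\chi m_\chi(\lambda,\lambda)\rho'(w_\chi)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{quadratic}:}
We omit the superscript $u$. We have $\sigma_\chi(t)=\phi((w_\chi,\mu),t)$ for $\chi\in\Sigma$, which gives the expansion at $t=0$. On $\g_\chi$ it follows that
\[
A_{1,0}=\rho_\chi-\sigma(2u)\theta,\qquad A_{1,1}=\tfrac12\bigl(\rho_\chi^2-\wp(w_\chi)\bigr)-\sigma'(2u)\theta.
\]
For $\chi=0$ the first term of $A_{1,1}$ is replaced by $\psi(0)$. The tensor $\sum_s\sigma(2u)\theta b_s\otimes b_s'$ is symmetric, so $\sum_s[A_{1,0}b_s,b_s']=Y$. Hence
\[
\sum_sF_{b_s}F_{b_s'}\vac=2s_2+Y_{-1}\vac-\tfrac12\tr(A_{1,1})\vac.
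\]
With $B_j=\ev(F_{x_j})=2\partial_{x_j}+\sum_p\rho(\zeta_p-u)x_j^{(p)}$ we obtain
\[
2D_{s_2}(u)=\sum_s\ev(F_{b_s})\ev(F_{b_s'})-\sum_j(Y,x_j)B_j+\tfrac12\tr A_{1,1}.
\]
The gauge maps $\sum_j\bigl(B_j^2-(Y,x_j)B_j\bigr)$ to $\sum_jB_j^2+\operatorname{div}Y-\frac14(Y,Y)$, and it fixes the other terms. Only weights with $\chi=-\chi$ contribute to $\tr(\sigma'(2u)\theta)$. These have $\lambda=0$, so this trace does not depend on $h$. By Lemma \ref{potential},
\begin{equation}\label{step}
\widetilde D_{s_2}(u)=\frac12\sum_s\ev(F_{b_s})\ev(F_{b_s'})+\sum_{\chi\in\Sigma}k_\chi\wp(w_\chi)+c(u,\tau),
\end{equation}
with $c(u,\tau)=c_0(\tau)+\frac14m_0\psi(0)-\frac14\tr(\sigma'(2u)\theta)$.

Write $\rho_p=\rho(\zeta_p-u)$ and $\psi_p=\psi(\zeta_p-u)$. By \eqref{current} the first term of \eqref{step} is
\[
2\sum_j\partial_{x_j}^2+2\sum_{p,j}\rho_px_j^{(p)}\partial_{x_j}+\frac12\sum_{p,q}\sum_\chi\sigma_\chi(\zeta_p-u)\sigma_{-\chi}(\zeta_q-u)\varpi_\chi^{(p,q)}.
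\]
For $p\ne q$, the identities \eqref{Fay} and \eqref{FS} give
\[
\sigma_\chi(\zeta_p-u)\sigma_{-\chi}(\zeta_q-u)=\dot\sigma_\chi(\zeta_p-\zeta_q)-(\rho_p-\rho_q)\sigma_\chi(\zeta_p-\zeta_q)+\delta_{\chi,0}(\psi_p+\psi_q).
\]
By continuity this holds for $p=q$ with the middle term replaced by $-\rho'(z_p-u)$.

By \eqref{moment} we have $\sum_q\varpi_0^{(p,q)}\in\D\fm$. Also $\sum_p\varpi_0^{(p,q)}\in\D\fm$, because the Lie bracket annihilates the symmetric tensor dual to the form on $\fm$. So the terms with $\psi_p+\psi_q$ drop out. Since $r_{qp}=-r_{pq}$, what remains of \eqref{step} is
\[
H+\sum_p\rho_pH_p-\frac12\sum_p\rho'(z_p-u)\varpi^{(p,p)}+c(u,\tau).
\]
Using $H_{\bar p}=-H_p$ we arrive at \eqref{generating}. The last statement follows because the functions $1$ and $\rho(z_i-u)+\rho(z_i+u)$ of $u$ are linearly independent modulo the span of the $\rho'(z_p-u)$. \qed

\subsection{Flatness}
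We now let $z_1,\dots,z_n$ and $\tau$ vary, and enlarge the coefficient ring of $\D$ accordingly.

\begin{defi}
For $\hbar\in\C$, the boundary KZB operators and the boundary heat operator are
\[
\nabla_i=\hbar\,\partial_{z_i}+H_i\quad(1\le i\le n),\qquad\nabla_0=4\pi\ii\hbar\,\partial_\tau-H.
\]
\end{defi}
The parameter $\hbar$ plays the role of the shifted level.

\begin{thm}\label{flat}
We have $[\nabla_i,\nabla_l]\in\D\fm$ for $0\le i,l\le n$. Hence, for every $\fs$-module $V$, the operators $\nabla_0,\dots,\nabla_n$ pairwise commute on $V^\fm$-valued functions of $(h,z_1,\dots,z_n,\tau)$.
\end{thm}
\begin{proof}
By Theorem \ref{quadratic} it suffices to prove that
\[
\partial_{z_l}H_i=\partial_{z_i}H_l,\qquad4\pi\ii\,\partial_\tau H_i+\partial_{z_i}H=0\qquad(1\le i,l\le n).
\]
For $l\ne i$ we have $\partial_{z_l}H_i=r'_{il}-r'_{i\bar l}$, which is symmetric in $i$ and $l$ by Lemma \ref{symm}. The second coordinate of $\zeta_p$ is $\partial_\tau z_p$, so \eqref{heat} gives $2\pi\ii\,\partial_\tau H_i=-\sum_{q\ne i}\dot r'_{iq}$. Finally, by Lemma \ref{symm},
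\[
\partial_{z_i}H=\sum_{p\ne q}(\partial_{z_i}z_p)\,\dot r'_{pq}=\sum_{q\ne i}\dot r'_{iq}-\sum_{q\ne\bar i}\dot r'_{\bar iq}=2\sum_{q\ne i}\dot r'_{iq}.\qedhere
\]
\end{proof}

\section{Complete integrability}
Fix $z_1,\dots,z_n$ and $\tau$ again. Filter $\D$ by giving order one to $\fs$ and to the $\partial_{x_j}$. By the PBW theorem, symbols of elements of $\D/\D\fm$ are functions on
\[
X=\fa_{\rm reg}\times(\fa\oplus\fs/\fm)^*\subset T^*\fa_{\rm reg}\times\fs^*.
\]

\begin{thm}\label{integrable}
Let $N$ be given by \eqref{N}.
\begin{enumerate}
\item $\mathcal A$ is a polynomial algebra in $N$ generators, whose principal symbols are functionally independent on $X$.
\item A commuting family in $\D_\fm$ has at most $N$ functionally independent principal symbols.
\end{enumerate}
\end{thm}

\subsection{The Lax matrix}
Let $E=\C/\Lambda$, with canonical bundle $\mathcal K$. Put $\fd=\sum_{p\in I}z_p$ and $\cM=\mathcal K(\fd)$, a line bundle of degree $2n+4$. For a sheaf that is equivariant under $z\mapsto-z$, write $\rH^k_+$ for the invariant part of its cohomology, and put $\mathrm e=\dim\rH^0_+-\dim\rH^1_+$.

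For $h\in\fa_{\rm reg}$ let $\cG$ be the Lie algebra bundle on $E$ with multipliers $\alpha$ and $\beta_h$, made equivariant by $\theta$. It is a sum of line bundles of degree zero, and the trivial ones make up $\g_0$. Hence $\rH^0_+(\cG)=\fm$ and $\rH^1_+(\cG)\simeq\fa$.

For $(h,\ell)\in X$ define $L(u)\in\g$ by letting $(L(u),x)$ be the value at $(h,\ell)$ of the symbol of $\ev(F_x^u)$. Define $\ell_\fa\in\fa$ and $\ell_p\in\g$ by $(\ell_\fa,\xi)=\ell(\xi)$ and $(\ell_p,x)=\ell(x^{(p)})$. Then \eqref{current} gives
\[
L(u)=2\ell_\fa-\sum_{p\in I}\sigma(u-\zeta_p)\ell_p.
\]
The $\g_0$-component of $\sum_p\ell_p$ vanishes by \eqref{moment}. Also $L(-u)=-\theta L(u)$, since $F_x^{-u}=-F^u_{\theta x}$. So $L\,du$ lies in $\rH^0_+(\cG\otimes\cM)$.

For fixed $h$ the map $\ell\mapsto L\,du$ is bijective. Indeed, taking residues and conjugating as in \eqref{ev} identifies $\rH^0_+(\cG\otimes\cM|_\fd)$ with $\fs\simeq\fs^*$. The residues of a global section annihilate $\fm$ by the residue theorem, and the sections without poles form $\rH^0_+(\cG\otimes\mathcal K)=\fa$.

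The group $\operatorname{Aut}(\g)$ acts on $S(\g)^\g$ and on $\fz$ through a finite quotient. So we can choose an $\operatorname{Aut}(\g)$-stable graded space $Q=\bigoplus_dQ_d$ spanned by basic invariants, and take $P\mapsto s_P$ linear and equivariant on $Q$. Let $\cQ_d$ be the equivariant flat bundle with fibre $Q_d^*$ defined by $\alpha,\beta,\theta$. Put
\[
\cQ=\bigoplus_d\cQ_d\otimes\cM^{d},\qquad\mathcal B=\rH^0_+(\cQ).
\]
Evaluating the basic invariants on $L$ defines the Hitchin map $X\to\mathcal B$.

\begin{prop}\label{Hitchin}
We have $\dim\mathcal B=N$, and the Hitchin map is a submersion at some point of $X$.
\end{prop}
\begin{proof}
Fix $h$. An orbit of $z\mapsto-z$ has at most two points, and $\deg\cM\ge4$. So $\rH^0_+(\cG\otimes\cM)$ surjects onto the invariant sections over any one orbit. The nonregular elements of $\g$ have codimension three \cite{Ve}, and $E$ has dimension one. Hence a generic $L$ is regular at every point outside $\fd$. Each $\fk_k$ contains regular semisimple elements of $\g$, because the centraliser of a Cartan subalgebra of $\fk_k$ is a Cartan subalgebra of $\g$ \cite[Prop. 6.60]{Kn}. So the residues of a generic $L$ are regular semisimple in $\g$, and they form a regular element of $\fs$. Fix such an $L$.

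At a regular element $x$ the differentials of the basic invariants are independent, with common kernel $[x,\g]$, see \cite{Kos}. We obtain an exact sequence of equivariant vector bundles
\[
0\longrightarrow\mathcal C\longrightarrow\cG\xrightarrow{\ \ad L\ }\cG\otimes\cM\longrightarrow\cQ\longrightarrow0.
\]
It shows that $\dim\rH^0_+(\cQ|_\fd)=\rk\fs$. The Killing form identifies $\mathcal C^*\otimes\mathcal K$ with $\cQ(-\fd)$. The bundles $\cQ$ and $\cG\otimes\cM$ are sums of line bundles of positive degree, so their $\rH^1$ vanishes. By Serre duality and the description of $\rH^0_+(\cG\otimes\cM)$ above,
\begin{align*}
\mathrm e(\mathcal C)&=\rk\fs-\dim\mathcal B,&\mathrm e(\cG)&=\dim\fm-\dim\fa,\\
\mathrm e(\cG\otimes\cM)&=\dim\fa+\dim\fs-\dim\fm,&\mathrm e(\cQ)&=\dim\mathcal B.
\end{align*}
The alternating sum is zero, which gives $\dim\mathcal B=N$.

Let $\mathcal J$ be the image of $\ad L$, and $\delta:\mathcal B\to\rH^1_+(\mathcal J)$ the connecting map. The kernel of $\delta$ is the image of $\rH^0_+(\cG\otimes\cM)$. So it is reached by tangent vectors along which $h$ is constant.

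Now move $h$ in a direction $\xi\in\fa$, keeping $\ell$ fixed. The derivative $\dot L$ satisfies
\[
\dot L(z+\tau)=\beta_h\bigl(\dot L(z)+2\pi\ii[\xi,L(z)]\bigr).
\]
Over small open subsets of $E$ choose holomorphic solutions $f$ of the first two equations in \eqref{quasi}. Then the $\dot L+[f,L]$ are local sections of $\cG\otimes\cM$, and they lift the derivative of the Hitchin map. The differences of the $f$ form a cocycle whose class in $\rH^1_+(\cG)\simeq\fa$ is a fixed nonzero multiple of $\xi$. Up to sign, $\delta$ maps the derivative of the Hitchin map to the image of this class in $\rH^1_+(\mathcal J)$. The map $\rH^1_+(\cG)\to\rH^1_+(\mathcal J)$ is onto, because $E$ is a curve. So the differential of the Hitchin map is onto.
\end{proof}

\subsection{Proof of Theorem \ref{integrable}}
(1) By Lemma \ref{spectral}(3) and the Feigin-Frenkel theorem, $\mathcal A$ is generated by the $D_{s_P}(u)$ with $P\in Q$. The inner automorphism $e^{2\pi\ii\ad h}$ acts trivially on $\fz$. So Lemma \ref{spectral}(1) and (2) say that the function $u\mapsto(P\mapsto D_{s_P}(u))$ lies in $\mathcal B\otimes\D_\fm$.

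Let $\mathsf H_1,\dots,\mathsf H_N$ be its coefficients in a basis of $\mathcal B$ that is homogeneous for the grading by $d$. They have the same linear span as the $D_{s_P}(u)$, so they generate $\mathcal A$. By \eqref{rec}, for $P\in Q_d$ the operator $D_{s_P}(u)$ has order at most $d$ and symbol $P(L(u))$. Hence the symbols of the $\mathsf H_k$ are the coordinates of the Hitchin map. They are functionally independent by Proposition \ref{Hitchin}, and so the $\mathsf H_k$ are algebraically independent.

(2) Take $k$ commuting elements with independent principal symbols, and lift them to elements of $\D$ of the same order. The Poisson brackets of the lifted symbols with each other and with $\fm$ vanish on $X$. Choose a point of $X$ where the symbols are independent and the $\fs^*$-component is regular; the latter condition holds generically by the proof of Proposition \ref{Hitchin}. At this point the differentials of the symbols and of $\fm$ span an isotropic subspace of dimension $k+\dim\fm$. The Poisson tensor of $T^*\fa_{\rm reg}\times\fs^*$ has corank $\rk\fs$ there. Hence $k+\dim\fm\le\dim\fa+\frac12(\dim\fs+\rk\fs)$. \qed

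\section{The asymptotic limit}
In this section all $\theta_k$ equal $\theta$. Then $\Sigma$ is the restricted root system of the symmetric pair $(\g,\fk)$. We put trivial modules at $\omega_1$ and $\omega_3$, so that $\fs$ is replaced by $\fk\oplus\g^{\oplus n}\oplus\fk$. The two copies of $\fk$, at $\omega_0$ and $\omega_2$, act on the modules $V_\ell$ and $V_r^*$ of \cite{RS}. We restrict $h$ to a small ball on whose closure $\lambda(h)\notin\Z$ for all $\lambda\in\Sigma$, and we put $a=\exp(\pi\ii h)$.

\subsection{The operators of Reshetikhin and Stokman}
Write $\iota_{\le j}=\iota_{\omega_0}+\iota_1+\dots+\iota_j$ on $\fk$, and $\iota_{>j}=\iota_{j+1}+\dots+\iota_n$ on $\g$. We extend these maps and $\iota_{\omega_2}$ to enveloping algebras, and write $S$ for the antipode.

By the infinitesimal Cartan decomposition \cite[Thm. 2.4]{CM}, every $y\in\cO\otimes U(\g)$ is a sum of terms $c\,k\,\eta\,\Ad_a(k')$ with $c\in\cO$, $\eta\in U(\fa)$ and $k,k'\in U(\fk)$. The expression is unique as an element of $\cO\otimes U(\fa)\otimes(U(\fk)\otimes_{U(\fm)}U(\fk))$. Let $\partial(\eta)$ be the multiplicative extension of $\xi\mapsto(\pi\ii)^{-1}\partial_\xi$. Define $\cO$-linear maps to $\D/\D\fm$ by
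\[
R\bigl(k\,\eta\,\Ad_a(k')\bigr)=\partial(\eta)\,\iota_{\le n}(k)\,\iota_{\omega_2}(Sk'),\qquad R_j(y)=\sum_{(y)}\iota_{>j}(Sy_{(1)})R(y_{(2)}),
\]
using Sweedler's notation. For $y$ in the centre $Z(U(\g))$, the action of $D_{y,j}:=R_j(y)$ on $\fm$-invariants is the operator of \cite[Def. 4.10]{RS}. For $j=n$ this uses that the two radial component maps of \cite{RS} agree on central elements.

\begin{lem}\label{radial}
Let $\xi\in\cO\otimes\fa$, $f_-\in\cO\otimes\fk$ and $f_+\in\cO\otimes\g$. Suppose that $k=\Ad_a^{-1}f_++\pi\ii\xi$ lies in $\cO\otimes\fk$. Then
\[
R_j(\partial_\xi y+f_-y-yf_+)=\bigl(\partial_\xi+\iota_{\le j}(f_-)+\iota_{>j}(f_+)+\iota_{\omega_2}(k)\bigr)R_j(y).
\]
\end{lem}
\begin{proof}
Checking on terms $c\,k_1\eta\Ad_a(k_2)$ gives
\[
R(f_-y)=\iota_{\le n}(f_-)R(y),\quad R(y\Ad_ak)=-\iota_{\omega_2}(k)R(y),\quad R(\partial_\xi y+\pi\ii\,y\xi)=\partial_\xi R(y).
\]
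This is the case $j=n$. For general $j$, apply it to $y_{(2)}$ and use $S(f_-y_{(1)}-y_{(1)}f_+)=f_+Sy_{(1)}-(Sy_{(1)})f_-$.
\end{proof}

\subsection{The limit transition}
The Lie algebra $\fL^\infty=\g\otimes\C[\cot\pi t]$ acts on $\V$ by expansion at $t=0$. There is no central term, because $(df,g)$ is exact for $f,g\in\fL^\infty$. As in Proposition \ref{free} we have $\V\simeq U(\fL^\infty)/U(\fL^\infty)\g$. Write $f_\pm$ for the limit of $f$ as $\im t\to\pm\infty$. It follows that there is a unique linear map $\mathsf Z:\V\to U(\g)$ with
\begin{equation}\label{Zhu}
\mathsf Z(\vac)=1,\qquad\mathsf Z(fv)=f_-\mathsf Z(v)-\mathsf Z(v)f_+\qquad(f\in\fL^\infty).
\end{equation}
Taking $f$ constant shows that $\mathsf Z(\fz)\subseteq Z(U(\g))$. The map $\mathsf Z$ respects the PBW filtrations, and $f=\pi\cot(\pi t)x$ has $f_\pm=\mp\pi\ii x$. So $\mathsf Z(s_P)$ has symbol $(2\pi\ii)^dP$ for $P$ of degree $d$. By induction on $d$ we conclude that
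\begin{equation}\label{onto}
\mathsf Z(\fz)=Z(U(\g)),\qquad\mathsf Z(s_2)\in-2\pi^2\Omega+\C.
\end{equation}

\begin{thm}\label{limit}
Let $0\le j\le n$ and $s\in\fz$. Suppose that all the gaps in
\[
0<\im z_1<\dots<\im z_j<\im u<\im z_{j+1}<\dots<\im z_n<\tfrac12\im\tau
\]
tend to infinity. Then $D_s(u)\to D_{\mathsf Z(s),j}$, with locally uniform convergence of the coefficients. Every $D_{y,j}$ with $y\in Z(U(\g))$ arises in this way.
\end{thm}
\begin{proof}
For $|\im z|,|\im w|<\im\tau$ we have the classical expansion
\[
\phi(z,w)=\pi\cot\pi z+\pi\cot\pi w+4\pi\sum_{k,l\ge1}e^{2\pi\ii kl\tau}\sin2\pi(kz+lw).
\]
Let $C$ act on $\g_\lambda$ as $-\pi\cot\pi\lambda(h)$ and on $\g_0$ as zero. Then $\sigma(z)-\pi\cot\pi z\to C$, together with all derivatives, when $\im\tau-|\im z|\to\infty$. So the function part of $F^u_x$ at $z=u+t$ tends to
\[
\pi\cot(\pi t)x+Cx-(C-\pi\ii)\theta x\in\cO\otimes\fL^\infty.
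\]
For $m\geq2$, the function part of $F^u_{x,m}$ tends to $(-\partial_t)^{m-1}/(m-1)!$ applied to this function.

In each case call the limit $f$, and let $\partial_\xi$ be the vector field part. The same expansion shows that the values of the function part at $0,z_1,\dots,z_j$ tend to $f_-$, and that its values at $z_{j+1},\dots,z_n,\tau/2$ tend to $f_+$. By \eqref{ev} the hypotheses of Lemma \ref{radial} hold, and
\[
\ev(F^u_{x,m})\to\partial_\xi+\iota_{\le j}(f_-)+\iota_{>j}(f_+)+\iota_{\omega_2}(k).
\]
Apply $R_j$ to \eqref{Zhu} with $v\in\V$, noting that $\partial_\xi\mathsf Z(v)=0$. By Lemma \ref{radial}, the map $v\mapsto R_j(\mathsf Z(v))$ satisfies the limit of the recursion \eqref{rec}. Induction on the degree gives $D_v(u)\to R_j(\mathsf Z(v))$ for all $v\in\V$. The last statement is \eqref{onto}.
\end{proof}

\begin{cor}
Let $G$ be a connected real semisimple Lie group with finite centre.
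\begin{enumerate}
\item The operators $D_{y,j}$ \textup{(}$y\in Z(U(\g))$, $0\le j\le n$\textup{)} pairwise commute in $\D_\fm$. So they commute on $\fm$-invariants for arbitrary boundary $\fk$-modules and bulk $\g$-modules, as conjectured in \cite[Rem. 4.20]{RS}.
\item Modulo $\D\fm$, the operator $H_i$ tends to $2\pi\ii$ times the $i$th asymptotic boundary KZB operator. Up to an additive constant, $H$ tends to $-2\pi^2$ times the Schr\"odinger operator of \cite{RS}.
\item The coupled classical dynamical Yang-Baxter-reflection equations of \cite[Thm. 6.12]{RS} hold on $\fm$-invariants, as conjectured in \cite[Rem. 6.16]{RS}.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Take the limit of Theorem \ref{commute}, with $u$ and $u'$ in the appropriate gaps. The resulting identity extends to all regular $a$ by analytic continuation.

(2) We have $\rho_\lambda\to\pi\ii(1+a^{2\lambda})/(1-a^{2\lambda})$, so our gauge tends to that of \cite[Def. 5.13]{RS}. Take $u$ in the $j$th gap. In \eqref{generating} the coefficient of $H_i$ tends to $-2\pi\ii$ for $i>j$ and to $0$ for $i\le j$. The terms with $\rho'$ tend to zero, and $c(u,\tau)$ has a limit independent of $j$. Solving the resulting triangular system with the help of \eqref{onto} gives
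\[
H_i\to\pi\ii\bigl(\widetilde D_{\Omega,i}-\widetilde D_{\Omega,i-1}\bigr),\qquad H\to-2\pi^2\widetilde D_{\Omega,n}+\text{const}.
\]
By \cite[Def. 5.16 and Thm. 6.3]{RS} these are the stated operators.

(3) The proof of \cite[Thm. 6.12]{RS} identifies the left-hand sides of these equations, on $\fm$-invariants, with the commutators of the asymptotic boundary KZB operators. They vanish by (1).
\end{proof}

\section{Example: $\mathfrak{sl}_2$}
Let $\g=\mathfrak{sl}_2$, with standard root vectors $e,f$ and $n=0$. Let all $\theta_k$ be the Chevalley involution $e\mapsto-f$. Then $\fm=0$ and $\Sigma=\{\pm\lambda\}$, with $(\lambda,\lambda)=\frac12$, $\varpi_\lambda=\frac14e\otimes f$ and $k_{\pm\lambda}=\frac18$. Let $e-f\in\fk_k$ act by the scalar $\ii c_k$, and put $w=w_\lambda=2x$. Then
\[
H=\partial_w^2+\frac14\sum_{k,k'}c_kc_{k'}\,\partial_w\phi(\zeta_{\omega_k}-\zeta_{\omega_{k'}},w)+\frac14\wp(w).
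\]
Put $\varepsilon_{kl}=-1$ if $k$ and $l$ are distinct and nonzero, and $\varepsilon_{kl}=1$ otherwise. The function $(\partial_w\phi)(\zeta_{\omega_k}-\zeta_{\omega_{k'}},2x)$ is even and elliptic in $x$. Comparing poles shows that it equals $-\frac14\sum_l\varepsilon_{kl}\varepsilon_{k'l}\wp(x+\omega_l)$ up to a constant. Hence, up to a scalar function of $\tau$,
\[
-4\nabla_0=-16\pi\ii\hbar\,\partial_\tau+\partial_x^2-\sum_{l=0}^3g_l(g_l+1)\wp(x+\omega_l),\qquad g_l=\frac12\Bigl(\sum_k\varepsilon_{kl}c_k-1\Bigr).
\]
This is the Heun KZB-heat operator of \cite{Ko}, with four arbitrary coupling constants.

\end{document}
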